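\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{defn}[theorem]{Definition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{ass}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\norm}[2]{\lVert #1\rVert_{#2}}
\newcommand{\nm}[1]{\lVert #1\rVert}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\md}{\partial^\bullet}
\newcommand{\sgrad}{\nabla_\Gamma}
\newcommand{\slap}{\Delta_\Gamma}
\newcommand{\Vp}{\mathbf V_p}
\newcommand{\VG}{\mathbf V_\Gamma}
\newcommand{\VO}{\mathbf V_\Omega}
\newcommand{\JO}{\mathbf J_\Omega}
\newcommand{\Q}{\mathbf Q}
\newcommand{\HH}{\mathcal H}
\newcommand{\EE}{\mathcal E}
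\newcommand{\intOt}{\int_{\Omega(t)}}
\newcommand{\intGt}{\int_{\Gamma(t)}}
\newcommand{\iO}{\int_0^T\!\!\int_{\Omega(t)}}
\newcommand{\iG}{\int_0^T\!\!\int_{\Gamma(t)}}
\newcommand{\ddt}{\frac{d}{dt}}
\newcommand{\delo}{\delta_\Omega}
\newcommand{\delg}{\delta_\Gamma}
\newcommand{\delgp}{\delta_{\Gamma'}}
\newcommand{\delk}{\delta_k}
\newcommand{\delz}{\delta_{k'}}
\newcommand{\LO}{L^2_{L^2(\Omega)}}
\newcommand{\LG}{L^2_{L^2(\Gamma)}}
\newcommand{\HO}{L^2_{H^1(\Omega)}}
\newcommand{\HG}[1]{L^2_{H^{#1}(\Gamma)}}

\begin{document}
\title{Uniqueness and sharp uniform convergence rates for free boundary limits of
bulk-surface receptor-ligand models on evolving domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the fast binding limit $\delk\to0$ of a bulk-surface reaction-diffusion model for
receptors and ligands on an evolving domain. We show that the limiting Stefan-type problems
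have unique weak solutions, with or without surface diffusion, and that solutions of the
model converge to them at the rate $\delk^{1/2}$ for quadratic binding and $\delk^{1/(2n)}$
for Hill binding with exponent $n$. The estimate holds in every dimension. It is uniform in
the diffusion parameters, which may therefore vanish independently of each other, and its
exponent is optimal among such uniform estimates. The main tool is a stability inequality
in an anisotropic dual norm.
\end{abstract}
\tableofcontents

\section{Introduction}
In this paper we quantify the passage from a model of receptor-ligand binding on a moving
membrane to the free boundary problems derived from it by Alphonse, Caetano, Elliott and
Venkataraman \cite{ACEV}. These problems belong to a single family with two parameters
$\delo,\delg\ge0$, in which a bulk concentration $u$ and a surface concentration $w$ are
linked by a flux balance and a complementarity condition:
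\begin{equation}\label{eq:limit}
\begin{aligned}
\delo(u_t+\nabla\cdot(u\VO))-\Delta u&=0&&\text{in }\Omega(t),\\
\md w+w\sgrad\cdot\VG-\delg\slap w&=\nabla u\cdot\nu-\delo ju&&\text{on }\Gamma(t),\\
u\ge0,\quad w\ge0,\quad uw&=0&&\text{on }\Gamma(t).
\end{aligned}
\end{equation}
We prove that \eqref{eq:limit} is uniquely solvable and estimate the error made in using it
in place of the full model. No regularity of the free boundary is assumed.

\subsection{Mathematical setting}
Let $d\ge1$. For $t\in[0,T]$, let $\Omega(t)\subset\R^{d+1}$ be a bounded connected domain
with outward unit normal $\nu$. Its boundary consists of two disjoint closed hypersurfaces,
the membrane $\Gamma(t)$ and an outer boundary $\partial D(t)$. The membrane has material
velocity $\VG$, with material derivative $\md$. The bulk medium has velocity $\VO$, whose
normal component on $\partial D(t)$ is the normal velocity of $\partial D(t)$. With
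$j:=(\VO-\VG)\cdot\nu$, the model of \cite{ACEV} for ligands $u$, receptors $w$ and
complexes $z$ is
\begin{equation}\label{eq:model}
\begin{aligned}
\delo(u_t+\nabla\cdot(u\VO))-\Delta u&=0&&\text{in }\Omega(t),\\
\nabla u\cdot\nu-\delo ju&=-R&&\text{on }\Gamma(t),\\
\md w+w\sgrad\cdot\VG-\delg\slap w&=-R&&\text{on }\Gamma(t),\\
\md z+z\sgrad\cdot\VG-\delgp\slap z&=R&&\text{on }\Gamma(t),
\end{aligned}
\qquad\quad R:=\frac{g(u,w)}{\delk}-\frac{z}{\delz},
\end{equation}
with initial data $(u_0,w_0,z_0)$. For both \eqref{eq:limit} and \eqref{eq:model} we impose
on $\partial D(t)$ either
\[
\text{(N)}\quad\nabla u\cdot\nu=0\qquad\text{or}\qquad\text{(D)}\quad u=u_D.
\]
The standard binding laws are the quadratic and Hill laws
\begin{equation}\label{eq:examples}
g(u,w)=uw\qquad\text{and}\qquad g(u,w)=\frac{u^nw}{1+u^n},\quad n\ge1.
\end{equation}

There are three obstacles to an error estimate.
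\begin{itemize}[itemsep=0pt]
\item On a fixed domain with $\delg=0$, uniqueness for \eqref{eq:limit} follows by testing
with a time integral of the difference of two solutions \cite{ERV}. As observed in
\cite[\S2.5]{ACEV}, this does not carry over directly to a moving domain.
\item If $\delg>0$, then $u$ and $w$ diffuse according to different operators, and these do
not commute. We deal with this by a dual norm that gives extra weight to derivatives
tangential to the membrane.
\item The $L^\infty$ and duality bounds of \cite{ACEV} are not uniform when the parameters
vanish at unrelated speeds. We replace them by bounds on the products $uz$ and $wz$.
\end{itemize}

\subsection{Outline and contributions}
The results are stated in Section~\ref{sec:main}. They are well posedness of
\eqref{eq:limit} (Theorem~\ref{thm:wp}), the uniform error estimate
(Theorem~\ref{thm:main}), its consequences in the regimes of \cite{ACEV}
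(Theorem~\ref{thm:regimes}) and its optimality (Theorem~\ref{thm:sharp}).
Section~\ref{sec:prelim} contains the stability inequality and Section~\ref{sec:bounds} the
uniform bounds. The theorems are proved in Sections~\ref{sec:wp}--\ref{sec:sharp}. An
integration by parts formula and the estimates that depend on the form of $g$ are in the
appendices.

The closest earlier works are \cite{ACEV,ERV}. Elliott, Ranner and Venkataraman \cite{ERV}
treat $g=uw$, without $z$, on a fixed domain with $d\le2$. They prove uniqueness for the
limits with $\delg=0$, but not for the one with $\delg>0$. In \cite{ACEV}, convergence for
\eqref{eq:model} is proved along three particular paths in parameter space. The argument is
by compactness, so it gives convergence of subsequences and no rate. We improve on this as
follows.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item The limit is unique, so the whole family converges. For $\delg>0$ this appears to be
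new on fixed domains too.
\item There is an explicit rate. It is uniform in the other parameters, and so it covers
arbitrary paths of $\delo$, $\delg$ and $\delgp$.
\item The restriction $d\le3$ in the $\delk$ limit is removed, and the data need not be
bounded.
\item Every continuous $g$ that is positive for $u,w>0$ is allowed. In particular Hill
binding is covered in the quasi-steady Dirichlet limit, where the hypothesis of
\cite{ACEV} was verified only for $g=uw$. In that limit $u$ converges strongly in $\HO$.
\end{enumerate}
In return we ask for slightly more smoothness of the bulk geometry ($C^3$ in place of
$C^2$) and for some time regularity of $u_D$.

The only rate we know for a nonlinear bulk-surface fast reaction limit is due to Hoang,
Tham and Tang \cite{HTT}. They consider a reversible reaction on a fixed domain and obtain a
rate for equal stoichiometric coefficients, when the limit problem is linear. The use of
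dual norms for monotone problems goes back to Br\'ezis \cite{Brezis}, and David,
D\c{e}biec and Perthame \cite{DDP} used them to get rates in a Hele-Shaw limit. The
integration by parts in Appendix~\ref{app:ibp} is a variant of the formulas of Reilly
\cite{Reilly} and Grisvard \cite[\S3.1]{Grisvard}. Other borrowed arguments are credited
where they occur.

\subsection{Biophysical background}
Models of gradient sensing often regard the membrane as a perfect absorber or a perfect
reflector of ligand \cite{EW}. Problem \eqref{eq:limit} combines the two, since the membrane
absorbs where $w>0$ and reflects where $u>0$. With measured rate constants, several
parameters in \eqref{eq:model} are small but they are not equal
\cite[Appendix~C]{ACEV}, which is a reason to let them vary independently. We refer to
\cite{AET} for well posedness of \eqref{eq:model} with quadratic binding, to \cite{HHP} for
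fast reaction limits in a single domain, and to \cite{AE} for the Stefan problem on an
evolving surface.

\subsection{Notation and function spaces}
We assume that $\Omega_0:=\Omega(0)$ is of class $C^3$ and that
$\Omega(t)=\Phi_t(\Omega_0)$, where $\Phi\in C^3([0,T]\times\overline{\Omega_0})$ is a family
of diffeomorphisms with $\Phi_0=\mathrm{Id}$. Its velocity is denoted by $\Vp$. The
equations do not depend on the parametrisation, and we take one that follows the membrane,
so that $\Vp=\VG$ on $\Gamma(t)$. We assume $\VO\in C^1$ and put $\JO:=\VO-\Vp$.

Functions on $\Omega(t)$ and $\Gamma(t)$ are identified with their pullbacks to $\Omega_0$
and $\Gamma_0:=\Gamma(0)$. Then $\md$ is the time derivative of the pullback, and the evolving
spaces $L^p_X$ of \cite{AES} are ordinary Bochner spaces with equivalent norms. The volume
and area Jacobians of $\Phi_t$ are $\rho$ and $\sigma$. The symbol $\nm{\cdot}$ without a
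subscript is the norm of $L^2(\Omega(t))$, and $y^\pm:=\max(\pm y,0)$. We set
\[
\HH:=H^1(\Omega_0)\ \text{ in case (N)},\qquad
\HH:=\{\eta\in H^1(\Omega_0):\eta|_{\partial D(0)}=0\}\ \text{ in case (D)},
\]
and $\HH^2:=\HH\cap H^2(\Omega_0)$. Test functions $\eta$ satisfy $\md\eta=0$ unless stated
otherwise. An identity $\ddt A=B$ with initial value $A_0$ means that
$A(t)=A_0+\int_0^tB$ for a.e.\ $t$. For $W\in H^{1/2}(\Gamma(t))$ and
$\eta\in H^2(\Omega(t))$, we read $\intGt\sgrad W\cdot\sgrad\eta$ as a pairing between
$H^{-1/2}$ and $H^{1/2}$, so that
\begin{equation}\label{eq:pairing}
\Big|\intGt\sgrad W\cdot\sgrad\eta\Big|\le
C\norm{W}{H^{1/2}(\Gamma(t))}\big(\nm{\nabla\eta}+\nm{\nabla^2\eta}\big).
\end{equation}
Errors are measured by
\[
\EE_{\delta,a}(U,W):=\sqrt\delta\,\norm{U}{\LO}+\norm{W}{\HG{-1/2}}
+\sqrt a\,\norm{W}{\HG{1/2}},
\]
where the last term is omitted if $a=0$.

\section{Well posedness of the limit systems and error estimates; main results}
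\label{sec:main}
Fix $M\ge1$. The following assumptions are in force throughout.

\begin{ass}[Data and parameters]\label{ass:data}
The data $u_0\in L^2(\Omega_0)$ and $w_0,z_0\in L^2(\Gamma_0)$ are non-negative and have
norms at most $M$. In case \textup{(D)}, $u_D$ is the trace of a function $\hat u\ge0$ that
vanishes on $\Gamma(t)$ and satisfies $\norm{\hat u}{\HO}+\norm{\md\hat u}{\LO}\le M$. In
case \textup{(N)} we set $\hat u:=0$. The parameters of \eqref{eq:model} satisfy
\[
0<\delk\le1,\qquad0<\delo,\delg,\delgp\le M,\qquad0\le\delz^{-1}\le M,
\]
and in case \textup{(N)} also $\delz^{-1}\le M\delo$.
\end{ass}
For suitable $M$, these conditions on the parameters hold in all the regimes of \cite{ACEV}.

\begin{ass}[The binding law]\label{ass:g}
The function $g\colon[0,\infty)^2\to[0,\infty)$ is continuous, and $g(u,w)>0$ whenever
$u,w>0$.
\end{ass}
For algebraic rates we shall also require that, for some $n\ge1$ and $c_g>0$,
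\begin{equation}\label{eq:gn}
g(u,w)\ge c_g\min(u,1)^n\,w\qquad\text{for all }u,w\ge0.
\end{equation}
Both laws in \eqref{eq:examples} satisfy \eqref{eq:gn}, the first with $n=1$. No
monotonicity of $g$ is needed. Unless stated otherwise, $C$ and $c$ are positive constants
that depend only on $M$, $T$, $g$, the geometry and the velocity fields.

\begin{defn}\label{def:model}
A \emph{solution} of \eqref{eq:model} is a non-negative triple
$(u,w,z)\in\HO\times(\HG{1})^2$ with $u-\hat u\in L^2_\HH$ and $g(u,w)\in\LG$ such that
\begin{subequations}\label{eq:weak}
\begin{align}
\delo\ddt\intOt u\eta+\intOt(\nabla u-\delo u\JO)\cdot\nabla\eta&=-\intGt R\eta
&&\forall\eta\in\HH,\label{eq:weaku}\\
\ddt\intGt w\eta+\delg\intGt\sgrad w\cdot\sgrad\eta&=-\intGt R\eta
&&\forall\eta\in H^1(\Gamma_0),\label{eq:weakw}\\
\ddt\intGt z\eta+\delgp\intGt\sgrad z\cdot\sgrad\eta&=\intGt R\eta
&&\forall\eta\in H^1(\Gamma_0),\label{eq:weakz}
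\end{align}
\end{subequations}
with initial values given by $(u_0,w_0,z_0)$.
\end{defn}
This class contains the solutions whose existence is assumed in \cite{ACEV}. Our estimates
hold for every solution, whether or not it is unique.

\subsection{The limit problems}
\begin{defn}\label{def:limit}
Let $\delo,\delg\ge0$. A \emph{weak solution} of \eqref{eq:limit} is a non-negative pair
$(u,w)\in\HO\times\LG$ with $u-\hat u\in L^2_\HH$, $\delg w\in\HG1$ and $uw=0$ a.e.\ on
$\Gamma(t)$ for a.e.\ $t$, such that for all $\eta\in\HH^2$
\begin{equation}\label{eq:balance}
\ddt\Big(\delo\intOt u\eta-\intGt w\eta\Big)+\intOt(\nabla u-\delo u\JO)\cdot\nabla\eta
-\delg\intGt\sgrad w\cdot\sgrad\eta=0,
\end{equation}
with initial value $\delo\int_{\Omega_0}u_0\eta-\int_{\Gamma_0}w_0\eta$.
\end{defn}
Suppose that $g$ vanishes exactly where $uw=0$. Then this is the weak formulation of
\cite{ACEV} for non-negative $(u,w)$, written for test functions that are products of a
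function of time and a function of space. By density, that restriction loses nothing.
Note also that every solution of \eqref{eq:model} satisfies \eqref{eq:balance}.

One case is degenerate. If \textup{(N)} holds, $\delo=0$ and $w_0=0$, then $w=0$ together
with any spatially constant $u\ge0$ in $\LO$ is a weak solution. We call this the
\emph{exceptional case}, and in it we always select $u=0$.

\begin{theorem}[Well posedness]\label{thm:wp}
For every $(\delo,\delg)\in[0,M]^2$, problem \eqref{eq:limit} has a weak solution with
\begin{equation}\label{eq:limitbound}
\norm{u}{\HO}+\norm{w}{L^\infty_{L^2(\Gamma)}}+\norm{\sqrt{\delg}\,w}{\HG1}\le C.
\end{equation}
The weak solution is unique, apart from the choice of $u$ in the exceptional case. If
$w_0\in H^{1/2}(\Gamma_0)$, then
\begin{equation}\label{eq:reg}
\norm{w}{\HG{1/2}}\le C\big(1+\norm{w_0}{H^{1/2}(\Gamma_0)}\big).
\end{equation}
\end{theorem}
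The proof is in Section~\ref{sec:wp}.

\subsection{The $\delk\to0$ limit, uniformly in the other parameters}
The next theorem is the main result. We prove it in Section~\ref{sec:rates}.

\begin{theorem}[Uniform error estimate]\label{thm:main}
Let $(u_k,w_k,z_k)$ be a solution of \eqref{eq:model}. Let $(u,w)$ be the weak solution of
\eqref{eq:limit} with the same data and with parameters
$(\bar\delta_\Omega,\bar\delta_\Gamma)\in[0,M]^2$. Then
\begin{equation}\label{eq:main}
\EE_{\delo,\delg}(u_k-u,w_k-w)\le\omega(\delk)
+C\big|\delo^{1/2}-\bar\delta_\Omega^{1/2}\big|
+C\big(1+\norm{w_0}{H^{1/2}(\Gamma_0)}\big)\big|\delg^{1/2}-\bar\delta_\Gamma^{1/2}\big|,
\end{equation}
where the last term is absent if $\delg=\bar\delta_\Gamma$. The function $\omega$ depends
only on the same quantities as $C$, and $\omega(\delk)\to0$ as $\delk\to0$. If
\eqref{eq:gn} holds, one can take
\[
\omega(\delk)=C\delk^{1/(2n)}.
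\]
Moreover, for fixed $L^2$ data and along any sequence of parameters with $\delk\to0$ and
$(\delo,\delg)\to(\bar\delta_\Omega,\bar\delta_\Gamma)$, we have $w_k\to w$ in $\HG{-1/2}$
and, outside the exceptional case, $u_k\rightharpoonup u$ in $\HO$.
\end{theorem}

\subsection{Three distinguished limits}
We now specialise to the paths considered in \cite{ACEV} and include the complexes. The
limit equation for $z$ in \cite{ACEV} amounts to $z=S-w$, where
\begin{equation}\label{eq:S}
\ddt\intGt S\eta+\intGt\sgrad\big(\delgp S+(\delg-\delgp)w\big)\cdot\sgrad\eta=0
\quad\forall\eta\in H^1(\Gamma_0),\qquad S(0)=w_0+z_0,
\end{equation}
with the limiting values of $\delg$ and $\delgp$. If these are positive, \eqref{eq:S} has a
unique solution in $\HG1$. If both are zero, then $S=(w_0+z_0)/\sigma$. Hence $z$ is unique
as well.

\begin{theorem}[Rates in the three limits]\label{thm:regimes}
Assume \eqref{eq:gn} and $w_0,z_0\in H^1(\Gamma_0)$, and allow $C$ to depend also on the
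data and on the parameters that are held fixed. For every $d\ge1$ and for both outer
boundary conditions, the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item As $\delk\to0$,
\[
\norm{u_k-u}{\LO}+\norm{w_k-w}{\HG{1/2}}+\norm{z_k-z}{\HG{1/2}}\le C\delk^{1/(n+1)}.
\]
\item As $\delk=\delg=\delgp\to0$, we have $\norm{u_k-u}{\LO}\le C\delk^{1/(2n)}$ and
\begin{equation}\label{eq:wzrate}
\begin{aligned}
\norm{w_k-w}{\HG{-1/2}}+\norm{z_k-z}{\HG{-1/2}}&\le C\delk^{1/(2n)},\\
\norm{w_k-w}{\LG}+\norm{z_k-z}{\LG}&\le C\delk^{1/(2n)-1/4}\quad\text{if }n<2.
\end{aligned}
\end{equation}
\item As $\delo=\delk=\delz^{-1}=\delg=\delgp\to0$, the estimates \eqref{eq:wzrate} hold.
Outside the exceptional case, $u_k\to u$ strongly in $\HO$.
\end{enumerate}
\end{theorem}
This is also proved in Section~\ref{sec:rates}.

\subsection{Optimality in the non-evolving setting}
All of the above applies with $\Phi_t=\mathrm{Id}$. In Section~\ref{sec:sharp} we show that
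the exponent $1/(2n)$ in Theorem~\ref{thm:main} cannot be increased even then.

\begin{theorem}[Optimality]\label{thm:sharp}
Let $g$ be either law in \eqref{eq:examples}, with $n=1$ for the first. Take case
\textup{(D)} with zero velocities and
\[
\Omega=\{x\in\R^2:1<|x|<e\},\quad\Gamma=\{|x|=1\},\quad T=1/48,\quad
u_0=\hat u=\log|x|,\quad z_0=0.
\]
There is $c>0$ such that for every sufficiently small $\delk$ one can find a smooth $w_0$,
with $1\le w_0\le3$, that has the following property. Whenever $\delo\le1$,
$\delg=\delgp\le c\delk^{2/n}$ and $\delz^{-1}\le c$, problem \eqref{eq:model} has a
solution with
\[
\norm{w_k-w}{\HG{-1/2}}\ge c\,\delk^{1/(2n)},
\]
where $(u,w)$ is the weak solution of \eqref{eq:limit} with the same $\delo$ and $\delg$.
\end{theorem}

\begin{remark}
Theorem~\ref{thm:sharp} concerns estimates that are uniform in the data and the parameters.
We do not claim that the rates in Theorem~\ref{thm:regimes} are optimal for fixed smooth
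data.
\end{remark}

\subsection{Biological interpretation}
The data in Theorem~\ref{thm:sharp} oscillate on a length scale somewhat below
$\delk^{1/n}$. On that scale the ligand concentration is nearly constant, so receptors are
used up in proportion to their density. A perfectly absorbing membrane instead loses
receptors at a rate that does not depend on their density. The free boundary description
can thus miss the dynamics of small receptor clusters, and cooperative binding increases
the size of the clusters affected.

\section{Preliminary results on linear problems on evolving spaces}\label{sec:prelim}
From here on we abbreviate
\[
\eps=\delk,\qquad\delta=\delo,\qquad a=\delg,\qquad b=\delgp,\qquad\kappa=\delz^{-1}.
\]

\subsection{Time-dependent dual norms}
\begin{lem}\label{lem:chain}
Let $\mathcal Y\subset\mathcal V$ and $\mathcal X\subset\mathcal V^*$ be continuous
embeddings of separable Hilbert spaces, the first being dense. Let $\mathfrak a_t$,
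$t\in[0,T]$, be a $C^1$ family of bounded, symmetric, coercive bilinear forms on
$\mathcal V$. Suppose that the solution operators $G_t\colon\mathcal V^*\to\mathcal V$ are
bounded from $\mathcal X$ to $\mathcal Y$, uniformly in $t$. If
$\mu\in L^2(0,T;\mathcal X)$ and $\mu'\in L^2(0,T;\mathcal Y^*)$, then
$\mu\in C([0,T];\mathcal V^*)$. Moreover, with $\psi=G_t\mu$, the function
$E=\mathfrak a_t(\psi,\psi)=\langle\mu,\psi\rangle$ is absolutely continuous and
\[
E'=2\langle\mu',\psi\rangle-(\partial_t\mathfrak a_t)(\psi,\psi).
\]
\end{lem}
\begin{proof}
For $\mu\in C^1([0,T];\mathcal X)$ the formula follows by differentiating
$\langle\mu,G_t\mu\rangle$. Integrating it, we bound $\sup_tE$ by a constant times
$\norm{\mu}{L^2(0,T;\mathcal X)}^2+\norm{\mu'}{L^2(0,T;\mathcal Y^*)}^2$. A general $\mu$ can
be approximated in these two norms by reflection and mollification in time. The
approximations converge in $C([0,T];\mathcal V^*)$ and their images under $G_t$ converge in
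$L^2(0,T;\mathcal Y)$. The integrated formula therefore passes to the limit.
\end{proof}

\subsection{A stability inequality for the bulk-surface balance}
Let $\mathbf n$ be the normalised gradient of
$-\operatorname{dist}(\cdot,\Gamma_0)\circ\Phi_t^{-1}$. It extends $\nu$ to a collar of
$\Gamma(t)$ that does not meet $\partial D(t)$. Let $\chi$ be the pushforward of a smooth
cutoff function that is supported in the collar and equals $1$ near $\Gamma_0$. Put
\[
\Q:=\chi\,(\mathbf I-\mathbf n\otimes\mathbf n),\qquad L\psi:=\nabla\cdot(\Q^2\nabla\psi).
\]
The symmetric matrix $\Q$ is of class $C^2$ in $(t,x)$, and on $\Gamma(t)$ it is the
tangential projection. The following lemma is proved in Appendix~\ref{app:ibp}.

\begin{lem}\label{lem:reilly}
For $\psi\in H^2(\Omega(t))$ define
\[
\mathcal R(\psi):=\intOt L\psi\,\Delta\psi+\intGt\sgrad(\partial_\nu\psi)\cdot\sgrad\psi.
\]
If $\psi=0$ on $\partial D(t)$, or if $\partial_\nu\psi=0$ on $\partial D(t)$, then
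\[
\mathcal R(\psi)+\frac1{2M^2}\nm{\Delta\psi}^2\ge c\nm{\nabla^2\psi}^2-C\nm{\nabla\psi}^2.
\]
\end{lem}

The next result says that a solution $(U,W)$ of the linear balance \eqref{eq:balance} is
controlled by the positive part of $UW$ on the membrane.

\begin{prop}\label{prop:stab}
Let $\delta,a\in[0,M]$, $U\in L^2_\HH$, $r\in\LO$ and $W\in\LG$ with $aW\in\HG{1/2}$. Define
\[
\langle\mu(t),\eta\rangle:=\delta\intOt(U+r)\eta-\intGt W\eta.
\]
Suppose that for all $\eta\in\HH^2$
\begin{equation}\label{eq:lin}
\ddt\langle\mu,\eta\rangle+\intOt\big(\nabla U-\delta(U+r)\JO\big)\cdot\nabla\eta
-a\intGt\sgrad W\cdot\sgrad\eta=\langle f,\eta\rangle,\qquad\mu(0)=\mu_0,
\end{equation}
where, for some $K\ge0$ and $F\in L^2(0,T)$,
\[
|\langle\mu_0,\eta\rangle|\le
K\big(\norm{\nabla\eta}{L^2(\Omega_0)}+\sqrt\delta\norm{\eta}{L^2(\Omega_0)}\big),\qquad
|\langle f(t),\eta\rangle|\le F(t)\big(\nm{\nabla\eta}+\sqrt a\nm{\nabla^2\eta}\big).
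\]
Then
\begin{equation}\label{eq:stab}
\EE_{\delta,a}(U,W)^2+\iG(UW)^-\le
C\Big(\iG(UW)^++K^2+\delta\norm{r}{\LO}^2+\norm{F}{L^2(0,T)}^2\Big).
\end{equation}
\end{prop}

\begin{proof}
We assume $\delta>0$ until the last step.

\emph{Step 1: the dual norm.} On $\HH$ consider the form
\[
\mathfrak a_t(\psi,\eta):=\intOt\nabla\psi\cdot\nabla\eta
+a\delta\,\Q\nabla\psi\cdot\Q\nabla\eta+\delta\psi\eta.
\]
Since $a\delta\le M^2$, the quantity $\mathfrak a_t(\psi,\psi)$ is uniformly equivalent to
$\nm{\nabla\psi}^2+\delta\nm{\psi}^2$. Pulling back to $\Omega_0$ shows that
$|(\partial_t\mathfrak a_t)(\psi,\psi)|\le C\mathfrak a_t(\psi,\psi)$. Define
$\psi(t)\in\HH$ by $\mathfrak a_t(\psi,\cdot)=\mu(t)$, and let $E:=\mathfrak a_t(\psi,\psi)$.
As $\Q\nu=0$ on $\partial\Omega(t)$, the function $\psi$ satisfies the homogeneous outer
boundary condition and
\begin{equation}\label{eq:psi}
-\Delta\psi=\delta Y\ \text{ in }\Omega(t),\qquad\partial_\nu\psi=-W\ \text{ on }\Gamma(t),
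\qquad\text{where }Y:=U+r+aL\psi-\psi.
\end{equation}

If $a>0$, then $W(t)\in H^{1/2}$, and elliptic regularity \cite[Chapter~4]{McLean} gives
$\psi\in\HH^2$. Lemma~\ref{lem:chain} then applies with $\mathcal V=\HH$,
$\mathcal Y=\HH^2$ and $\mathcal X=L^2(\Omega_0)\times H^{1/2}(\Gamma_0)$. If $a=0$, then
\eqref{eq:lin} extends by density to $\eta\in\HH$, and the lemma applies with
$\mathcal Y=\HH$ and $\mathcal X=\HH^*$. In that case every term below with a factor $a$ is
to be omitted. In both cases $E(0)\le2K^2$ and
\begin{equation}\label{eq:Eprime}
\tfrac12E'\le CE-\intOt\nabla U\cdot\nabla\psi+a\intGt\sgrad W\cdot\sgrad\psi
+\delta\intOt(U+r)\JO\cdot\nabla\psi+\langle f,\psi\rangle.
\end{equation}

\emph{Step 2: the leading terms.} We use Green's formula and \eqref{eq:psi}, and then
substitute $U=Y-aL\psi+\psi-r$:
\[
\intOt\nabla U\cdot\nabla\psi=\delta\intOt UY-\intGt UW
=\delta\nm{Y}^2+a\intOt L\psi\,\Delta\psi+\delta\intOt(\psi-r)Y-\intGt UW.
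\]
Since $W=-\partial_\nu\psi$, the two terms with a factor $a$ combine to give
$a\mathcal R(\psi)$. This is the reason for the weight $a\delta$ in $\mathfrak a_t$.
Thus \eqref{eq:Eprime} becomes
\begin{equation}\label{eq:Eprime2}
\tfrac12E'+\delta\nm{Y}^2+a\mathcal R(\psi)\le CE+\intGt UW-\delta\intOt(\psi-r)Y
+\delta\intOt(U+r)\JO\cdot\nabla\psi+\langle f,\psi\rangle.
\end{equation}
Put $\mathcal D:=\delta\nm{Y}^2+a\nm{\nabla^2\psi}^2$. We have
$a\nm{\Delta\psi}^2=a\delta^2\nm{Y}^2\le M^2\delta\nm{Y}^2$, so Lemma~\ref{lem:reilly} gives
\[
\delta\nm{Y}^2+a\mathcal R(\psi)\ge c\mathcal D-CE.
\]

\emph{Step 3: the remaining terms.} The definition of $Y$ and the bound $a\delta\le M^2$
imply
\begin{equation}\label{eq:Ur}
\delta\nm{U+r}^2\le C(\mathcal D+E).
\end{equation}
Hence the last three terms of \eqref{eq:Eprime2} are together at most
$C(\mathcal D+E)^{1/2}(E^{1/2}+\sqrt\delta\nm{r}+F)$. Young's inequality yields
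\[
E'+c\mathcal D+2\intGt(UW)^-\le2\intGt(UW)^++C\big(E+\delta\nm{r}^2+F^2\big).
\]
By Gronwall's lemma, $\sup_tE+\int_0^T\mathcal D+\iG(UW)^-$ is bounded by the right-hand
side of \eqref{eq:stab}. The bound on $U$ follows from \eqref{eq:Ur}. For
$W=-\partial_\nu\psi$, the trace theorems give
\begin{align*}
\norm{W}{H^{-1/2}(\Gamma(t))}^2&\le C\big(\nm{\nabla\psi}^2+\nm{\Delta\psi}^2\big)
\le C(E+\mathcal D),\\
a\norm{W}{H^{1/2}(\Gamma(t))}^2&\le Ca\big(\nm{\nabla\psi}^2+\nm{\nabla^2\psi}^2\big)
\le C(E+\mathcal D).
\end{align*}
This proves \eqref{eq:stab} for $\delta>0$.

\emph{Step 4: the case $\delta=0$.} The hypotheses remain true, with the same $\mu$, $K$
and $F$, if we replace $\delta$ by any $\delta'\in(0,M]$ and $r$ by $-U$. Apply
\eqref{eq:stab} with these choices and let $\delta'\to0$.
\end{proof}

\subsection{An estimate for the heat equation on an evolving surface}
\begin{lem}\label{lem:heat}
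Let $b\in(0,M]$ and $P\in\HG1$. Let $\Sigma\in\HG1$ be the solution of
\[
\ddt\intGt\Sigma\eta+\intGt\sgrad(b\Sigma+P)\cdot\sgrad\eta=0
\quad\forall\eta\in H^1(\Gamma_0),\qquad\Sigma(0)=0.
\]
Then $\sqrt b\norm{\Sigma}{\LG}\le C\norm{P}{\HG1}$, and
$b\norm{\Sigma}{\HG{s}}\le C\norm{P}{\HG{s}}$ for $s\in\{0,\frac12,1\}$.
\end{lem}
\begin{proof}
Testing with $\Sigma$ gives the first bound and the case $s=1$. For $s=0$, let
$\varphi=(1-\slap)^{-1}\Sigma$ and $E=\intGt\Sigma\varphi$. Lemma~\ref{lem:chain} gives
\[
\tfrac12E'+\intGt(b\Sigma+P)(\Sigma-\varphi)\le CE.
\]
Hence $E'+b\intGt\Sigma^2\le CE+Cb^{-1}\intGt P^2$, and Gronwall's lemma applies. The case
$s=\frac12$ follows by interpolation of the linear map $P\mapsto\Sigma$.
\end{proof}

\section{Uniform bounds}\label{sec:bounds}
In this section $(u,w,z)$ is any solution of \eqref{eq:model}. Taking $\eta=1$ in
\eqref{eq:weakw} and \eqref{eq:weakz} shows that $\intGt(w+z)$ is constant and that
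\begin{equation}\label{eq:mass}
\frac1\eps\iG g(u,w)\le\int_{\Gamma_0}w_0+\kappa\iG z\le C.
\end{equation}
In case (N) we may also take $\eta=1$ in \eqref{eq:weaku}. Since $\kappa\le M\delta$, this
gives
\begin{equation}\label{eq:massu}
\sup_t\intOt u\le C.
\end{equation}
The energy estimates for $u$ and $w$ have source terms $\kappa uz$ and $\kappa wz$, which we
bound first.

\begin{lem}\label{lem:products}
We have $\kappa\iG uz+\iG wz\le C$.
\end{lem}
\begin{proof}
The sum of \eqref{eq:weaku} and \eqref{eq:weakz} has the form \eqref{eq:lin}, with $b$ in
place of $a$ and with
\[
U=u-\hat u,\qquad r=\hat u,\qquad W=-z,\qquad
\langle f,\eta\rangle=-\intOt\nabla\hat u\cdot\nabla\eta.
\]
On $\Gamma(t)$ we have $UW=-uz\le0$. Also
$|\langle\mu_0,\eta\rangle|\le C\norm{\eta}{H^1(\Omega_0)}$. We may therefore take $K=C$ in
case (D), by Poincar\'e's inequality, and $K=C\delta^{-1/2}$ in case (N).
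Proposition~\ref{prop:stab} gives $\iG uz\le C(1+K^2)$, and $\kappa(1+K^2)\le C$ in both
cases.

For $wz$ we use a form of the duality estimate of Pierre and Schmitt \cite{PS}. Put
$S=w+z$, $P=aw+bz$ and $m=a+b$, so that $\ddt\intGt S\eta=-\intGt\sgrad P\cdot\sgrad\eta$.
Let $\varphi=(1-m\slap)^{-1}S$, which is non-negative, and let $E=\intGt S\varphi$.
Lemma~\ref{lem:chain}, applied to the form
$\intGt\varphi\eta+m\sgrad\varphi\cdot\sgrad\eta$, gives
\[
\tfrac12E'+\frac1m\intGt PS\le\frac1m\intGt P\varphi+CE\le CE,
\]
where we used $P\le mS$. Now $E(0)\le\norm{S(0)}{L^2(\Gamma_0)}^2$ and $PS\ge mwz$, so
Gronwall's lemma completes the proof.
\end{proof}

\begin{lem}[Energy estimates]\label{lem:energy}
We have
\[
\norm{u}{\HO}^2+\norm{w}{L^\infty_{L^2(\Gamma)}}^2+a\norm{\sgrad w}{\LG}^2
+\frac1\eps\iG g(u,w)u\le C.
\]
\end{lem}
\begin{proof}
Testing \eqref{eq:weaku} with $v=u-\hat u$ gives
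\begin{equation}\label{eq:energy}
\begin{aligned}
&\frac\delta2\ddt\nm{v}^2+\intOt\nabla u\cdot\nabla v+\frac1\eps\intGt g(u,w)u\\
&\qquad=\kappa\intGt uz+\delta\intOt\Big(u\JO\cdot\nabla v-\tfrac12v^2\nabla\cdot\Vp
-(\md\hat u+\hat u\nabla\cdot\Vp)v\Big).
\end{aligned}
\end{equation}
By Young's inequality,
\[
\delta\ddt\nm{v}^2+\nm{\nabla v}^2+\frac2\eps\intGt g(u,w)u\le C\delta\nm{v}^2
+2\kappa\intGt uz+C\big(\norm{\hat u}{H^1(\Omega(t))}^2+\nm{\md\hat u}^2\big).
\]
Gronwall's lemma and Lemma~\ref{lem:products} bound $\nabla v$ and the reaction term. The
full norm of $u$ is then bounded by Poincar\'e's inequality, together with
\eqref{eq:massu} in case (N). Finally, testing \eqref{eq:weakw} with $w$ gives
\[
\frac12\ddt\intGt w^2+a\intGt|\sgrad w|^2\le C\intGt w^2+\kappa\intGt wz,
\]
and we use Gronwall's lemma and Lemma~\ref{lem:products} once more.
\end{proof}

These bounds imply that the complementarity condition holds approximately. The proof is in
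Appendix~\ref{app:g}.

\begin{lem}\label{lem:defect}
We have $\iG uw\le\omega_0(\eps)$, where $\omega_0$ depends only on the same quantities as
$C$, and $\omega_0(\eps)\to0$ as $\eps\to0$. If \eqref{eq:gn} holds, then every measurable
$y$ with $0\le y\le w$ satisfies
\begin{equation}\label{eq:defect}
\iG uy\le C\eps^{1/n}\Big(\iG y\Big)^{1-1/n}+C\eps.
\end{equation}
In that case one can take $\omega_0(\eps)=C\eps^{1/n}$.
\end{lem}

\section{Well posedness of the limit problems}\label{sec:wp}
This section contains the proof of Theorem~\ref{thm:wp}.

\subsection{Passage to the limit and the complementarity condition}
\begin{lem}\label{lem:compact}
Let $(u_i,w_i,z_i)$ be solutions of \eqref{eq:model} with fixed data, with $\eps_i\to0$ and
with $(\delta_i,a_i)\to(\delta,a)$. Along a subsequence, $u_i\rightharpoonup u$ in $\HO$
and $w_i\to w$ in $\HG{-1/2}$, where $(u,w)$ is a weak solution of \eqref{eq:limit} with
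parameters $(\delta,a)$ that satisfies \eqref{eq:limitbound}.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:energy}, a subsequence has non-negative weak limits $u\in\HO$ and
$w\in\LG$, and these satisfy \eqref{eq:limitbound} and $u-\hat u\in L^2_\HH$. The linear
identity \eqref{eq:balance} passes to the limit. If $a=0$, we use here that
$a_i\norm{\sgrad w_i}{\LG}\le C\sqrt{a_i}$.

As in \cite{HTT}, we obtain compactness for the bulk and surface quantities jointly. Let
\[
\langle\mu_i,\eta\rangle:=\delta_i\intOt u_i\eta-\intGt w_i\eta,
\]
and define $\mu$ in the same way from $(\delta,u,w)$. The $\mu_i$ are bounded in
$L^2(0,T;L^2(\Omega_0)\times L^2(\Gamma_0))$, and $L^2(\Omega_0)\times L^2(\Gamma_0)$ embeds
compactly in $\HH^*$. By \eqref{eq:balance}, the $\mu_i'$ are bounded in
$L^2(0,T;(\HH^2)^*)$. The Aubin--Lions lemma \cite{Simon} gives $\mu_i\to\mu$ in
$L^2(0,T;\HH^*)$. Pairing with $u_i-\hat u$ and using Lemma~\ref{lem:defect}, we obtain
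\[
\lim_{i\to\infty}\delta_i\norm{u_i}{\LO}^2=\delta\norm{u}{\LO}^2-\iG uw.
\]
By weak lower semicontinuity the left-hand side is at least $\delta\norm{u}{\LO}^2$. Hence
$uw=0$, and $\sqrt{\delta_i}u_i\to\sqrt\delta u$ strongly in $\LO$. It follows that the
surface parts of the $\mu_i$ converge in $L^2(0,T;\HH^*)$. Since the trace maps $\HH$ onto
$H^{1/2}(\Gamma_0)$, this means that $w_i\to w$ in $\HG{-1/2}$.
\end{proof}

To deduce existence we need one family of solutions of \eqref{eq:model}. If $g$ is globally
Lipschitz on $\R^2$, then \eqref{eq:weak} has a unique solution, a priori of either sign.
Indeed, freeze $(u|_\Gamma,w,z)\in(\LG)^3$ in $R$ and solve the three linear problems. The
energy estimates and the interpolated trace inequality make this map a contraction on time
intervals whose length does not depend on the initial data.

Now take $g(u,w)=\min(u^+,w^+)$ and $\kappa=0$. Testing with negative parts shows that the
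solution is non-negative. Lemma~\ref{lem:compact} then gives a weak solution of
\eqref{eq:limit} satisfying \eqref{eq:limitbound}, for every $(\delta,a)\in[0,M]^2$.

\subsection{Uniqueness}
Let $(u,w)$ and $(u',w')$ be weak solutions, and let $(U,W)$ be their difference. On
$\Gamma(t)$,
\begin{equation}\label{eq:monotone}
UW=-uw'-u'w\le0.
\end{equation}
Proposition~\ref{prop:stab}, with $r$, $f$ and $\mu_0$ equal to zero, gives $W=0$ and
$\delta U=0$. If $\delta=0$, then \eqref{eq:balance} gives
$\intOt\nabla U\cdot\nabla\eta=0$ for all $\eta\in\HH$, so $U(t)$ is constant in space. In
case (D) the constant is zero. In case (N) we have $Uw=0$ on $\Gamma(t)$ and
$\intGt w=\int_{\Gamma_0}w_0$, so the constant is zero unless $w_0=0$.

\subsection{Regularity}
We prove \eqref{eq:reg} by the method of tangential difference quotients. Let $\mathbf X$
be a column of $\Q(0,\cdot)$. It is a $C^2$ vector field on $\overline{\Omega_0}$ that is
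tangent to $\Gamma_0$ and vanishes near $\partial D(0)$. Let $\Psi_h$, $|h|\le1$, be its
flow, and define $u^h$ and $w^h$ by
\[
\int_{\Omega_0}\rho u^h\eta=\int_{\Omega_0}\rho u\,(\eta\circ\Psi_h),\qquad
\int_{\Gamma_0}\sigma w^h\eta=\int_{\Gamma_0}\sigma w\,(\eta\circ\Psi_h)
\qquad\text{for all }\eta.
\]
Then $u^h\circ\Psi_h=\alpha_hu$ and $w^h\circ\Psi_h=\beta_hw$, where the Jacobian factors
are positive and satisfy
$\norm{\alpha_h(t)-1}{C^1}+\norm{\beta_h(t)-1}{C^1}\le C|h|$. Thus $u^h,w^h\ge0$ and
$u^hw^h=0$ on the membrane, while $u^h=u$ near the outer boundary. The pair
$(U,W)=(u^h-u,w^h-w)$ therefore satisfies $U\in L^2_\HH$ and, as in \eqref{eq:monotone},
$UW\le0$.

Denote the last two terms of \eqref{eq:balance} by $\mathcal B(u,w;\eta)$. On the reference
domain they take the form
\[
\mathcal B(u,w;\eta)=\int_{\Omega_0}(\mathbf B\nabla u-\delta u\mathbf c)\cdot\nabla\eta
-a\int_{\Gamma_0}\mathbf B_\Gamma\sgrad w\cdot\sgrad\eta,
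\]
with $C^1$ coefficients $\mathbf B$, $\mathbf c$ and $\mathbf B_\Gamma$. Testing
\eqref{eq:balance} with $\eta\circ\Psi_h$ and with $\eta$, we see that $(U,W)$ satisfies
\eqref{eq:lin} with $r=0$ and
\begin{align*}
\langle f,\eta\rangle&=\mathcal B(u^h,w^h;\eta)-\mathcal B(u,w;\eta\circ\Psi_h),\\
\langle\mu_0,\eta\rangle&=\delta\int_{\Omega_0}u_0(\eta\circ\Psi_h-\eta)
-\int_{\Gamma_0}w_0(\eta\circ\Psi_h-\eta).
\end{align*}
Changing variables by $\Psi_h$ turns $\mathcal B(u^h,w^h;\eta)$ into an expression of the
same form in $(\alpha_hu,\beta_hw;\eta\circ\Psi_h)$, whose coefficients differ from the
original ones by at most $C|h|$. Hence
\[
|\langle f,\eta\rangle|\le C|h|\big(\norm{u}{H^1(\Omega(t))}\nm{\nabla\eta}
+\norm{aw}{H^1(\Gamma(t))}\norm{\sgrad\eta}{L^2(\Gamma(t))}\big).
\]
By the trace theorem and \eqref{eq:limitbound}, we can take $\norm{F}{L^2(0,T)}\le C|h|$.
Next, the formula $\eta\circ\Psi_h-\eta=\int_0^h(\mathbf X\cdot\nabla\eta)\circ\Psi_s\,ds$
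and the tangency of $\mathbf X$ give
\[
\norm{\eta\circ\Psi_h-\eta}{L^2(\Omega_0)}+\norm{\eta\circ\Psi_h-\eta}{H^{-1/2}(\Gamma_0)}
\le C|h|\norm{\eta}{H^1(\Omega_0)}.
\]
The left-hand side is unchanged when a constant is added to $\eta$, so the last norm may be
replaced by $\norm{\nabla\eta}{L^2(\Omega_0)}$. We can thus take $K=CA|h|$, where
$A:=1+\norm{w_0}{H^{1/2}(\Gamma_0)}$.

Proposition~\ref{prop:stab} now gives $\norm{w^h-w}{\HG{-1/2}}\le CA|h|$. Dividing by $h$
and letting $h\to0$, we obtain
\[
\Big|\int_0^T\!\!\int_{\Gamma_0}\sigma w\,\mathbf X\cdot\sgrad\eta\Big|
\le CA\norm{\eta}{\HG{1/2}}\qquad\text{for all }\eta\in C^1([0,T]\times\Gamma_0).
\]
As $\mathbf X$ runs through the columns of $\Q(0,\cdot)$, the operator
$\mathbf X\cdot\sgrad$ runs through the components of $\sgrad$. Hence
$\norm{\sgrad(\sigma w)}{\HG{-1/2}}\le CA$. Together with the bound on $w$ in $\LG$, this
gives \eqref{eq:reg} and completes the proof of Theorem~\ref{thm:wp}.\qed

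\section{Rates of convergence}\label{sec:rates}
Write $(u^{\delta,a},w^{\delta,a})$ for the weak solution of \eqref{eq:limit} with
parameters $(\delta,a)$.

\subsection{The uniform estimate}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
The pair $(U,W)=(u_k-u^{\delta,a},w_k-w^{\delta,a})$ satisfies \eqref{eq:lin} with $r$, $f$
and $\mu_0$ equal to zero. On $\Gamma(t)$ we have
\[
UW=u_kW-u^{\delta,a}w_k\le u_kW^+\qquad\text{and}\qquad W^+\le w_k.
\]
Proposition~\ref{prop:stab} and Lemma~\ref{lem:defect} give
\begin{equation}\label{eq:same}
\EE_{\delta,a}(U,W)^2\le C\iG u_kW^+\le C\omega_0(\eps).
\end{equation}
We set $\omega:=(C\omega_0)^{1/2}$.

It remains to compare limit solutions with different parameters. Suppose first that
$\delta'\le\delta$ and $a'\le a$, and write $(u',w')=(u^{\delta',a'},w^{\delta',a'})$. The
pair $(U,W)=(u^{\delta,a}-u',w^{\delta,a}-w')$ satisfies $UW\le0$. It also satisfies
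\eqref{eq:lin} with
\[
r=\frac{\delta-\delta'}{\delta}\,u',\qquad
\langle\mu_0,\eta\rangle=(\delta-\delta')\int_{\Omega_0}u_0\eta,\qquad
\langle f,\eta\rangle=(a-a')\intGt\sgrad w'\cdot\sgrad\eta,
\]
where $r=0$ if $\delta=0$. For $0\le s'\le s$ and $s>0$ we have
$(s-s')/\sqrt s\le2(\sqrt s-\sqrt{s'})$. Therefore \eqref{eq:pairing},
\eqref{eq:limitbound} and \eqref{eq:reg} allow the choices
\[
K+\sqrt\delta\norm{r}{\LO}\le C(\sqrt\delta-\sqrt{\delta'}),\qquad
\norm{F}{L^2(0,T)}\le CA(\sqrt a-\sqrt{a'}),
\]
with $A=1+\norm{w_0}{H^{1/2}(\Gamma_0)}$. If $a=a'$, then $f=0$ and \eqref{eq:reg} is not
used. Proposition~\ref{prop:stab} gives
\[
\EE_{\delta,a}(U,W)\le C(\sqrt\delta-\sqrt{\delta'})+CA(\sqrt a-\sqrt{a'}).
\]
Given two arbitrary pairs of parameters, we compare each with their componentwise maximum
and use that $\EE_{\delta,a}$ is non-decreasing in $\delta$ and $a$. With \eqref{eq:same}
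and the triangle inequality, this proves \eqref{eq:main}. The last assertion of the theorem
follows from Lemma~\ref{lem:compact} and uniqueness.
\end{proof}

\subsection{The three distinguished limits}
\begin{proof}[Proof of Theorem~\ref{thm:regimes}]
Put $W=w_k-w$, $\Sigma=(w_k+z_k)-S$ and $\EE=\EE_{\delta,a}(u_k-u,W)$. Then
$z_k-z=\Sigma-W$.

(i) Since $a>0$ is fixed, $\iG W^+\le C\EE$. We insert \eqref{eq:defect} with $y=W^+$ into
the first inequality of \eqref{eq:same} and find
\[
\EE^2\le C\eps^{1/n}\EE^{1-1/n}+C\eps.
\]
Hence $\EE\le C\eps^{1/(n+1)}$. Lemma~\ref{lem:heat} with $P=(a-b)W$ gives
$\norm{\Sigma}{\HG{1/2}}\le C\EE$.

(ii) Theorem~\ref{thm:main} gives $\EE\le C\eps^{1/(2n)}$. By interpolation,
$\norm{W}{\LG}\le Ca^{-1/4}\EE$, and here $a=\eps$. The function $S=(w_0+z_0)/\sigma$
belongs to $\HG1$, so Lemma~\ref{lem:heat} with $P=\eps S$ gives
$\norm{\Sigma}{\LG}\le C\eps^{1/2}$. This proves the claims.

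(iii) The argument for \eqref{eq:wzrate} is the same as in (ii). For the strong
convergence, put $v=u-\hat u$ and $v_k=u_k-\hat u$. We first show that
\begin{equation}\label{eq:orth}
\intOt\nabla u\cdot\nabla v=0\qquad\text{for a.e.\ }t,
\end{equation}
by an argument familiar from Hele-Shaw problems (compare \cite{GKM,DDP}). Let
$\langle\ell(s),\eta\rangle:=\int_{\Gamma(s)}w(s)\eta$. By \eqref{eq:balance} with both
parameters zero, $\ell\in H^1(0,T;\HH^*)$ and
$\langle\ell'(t),\eta\rangle=\intOt\nabla u\cdot\nabla\eta$. For a.e.\ $t$, the function
$s\mapsto\langle\ell(s),v(t)\rangle$ is non-negative, vanishes at $s=t$ and is
differentiable there. Its derivative at $t$ is therefore zero, which is \eqref{eq:orth}.

Now integrate \eqref{eq:energy} for $u_k$ over $(0,T)$. The functions $u_k$ are bounded in
$\HO$, and $0\le z_k\le S+\Sigma$ is bounded in $\LG$. Hence
\[
\iO\nabla u_k\cdot\nabla v_k\le C(\delta+\kappa)\to0.
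\]
Since $u_k\rightharpoonup u$ in $\HO$, it follows from this and \eqref{eq:orth} that
\[
\limsup_{\eps\to0}\iO|\nabla(u_k-u)|^2=\limsup_{\eps\to0}\iO
\big(\nabla u_k\cdot\nabla v_k-\nabla u_k\cdot\nabla v-\nabla u\cdot\nabla(v_k-v)\big)\le0.
\]
In case (D) we conclude by Poincar\'e's inequality. In case (N), the pair $(0,w_0/\sigma)$
is a weak solution, so $u=0$. The functions $t\mapsto\intOt u_k$ are then non-negative and
tend weakly to zero, and they are uniformly bounded by \eqref{eq:massu}. They therefore
tend to zero in $L^2(0,T)$, and Poincar\'e's inequality applies again.
\end{proof}

\section{Optimality of the rate}\label{sec:sharp}
\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Write $g(u,w)=\gamma(u)w$. For small $\eps$, define $h\in(0,1)$ by $\gamma(h)=8\eps$. Since
$h^n/2\le\gamma(h)\le h^n$, the number $h$ is comparable to $\eps^{1/n}$, and
\begin{equation}\label{eq:gamma}
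0\le\gamma'\le nh^{n-1}\le16n\eps/h\qquad\text{on }[0,h].
\end{equation}
Let $\theta$ be the polar angle and take $w_0=2+\cos N\theta$, with an integer $N\ge1$ to be
chosen. Assume $a=b$ and $\kappa\le1$. As $\partial_\nu\hat u=-1$ on $\Gamma$, the solution
of \eqref{eq:limit} is
\[
u=\hat u,\qquad w=2-t+e^{-aN^2t}\cos N\theta.
\]

\emph{Step 1: a solution of \eqref{eq:model}.} In $g$, replace $u$ and $w$ by their
projections onto $[0,h]$ and $[\frac12,3]$ respectively. The new law $\tilde g$ is globally
Lipschitz and satisfies $0\le\tilde g/\eps\le24$. Let $(u_k,w_k,z_k)$ be the corresponding
solution of \eqref{eq:weak}. By uniqueness it is $2\pi/N$-periodic in $\theta$. The maximum
principle on $\Gamma$ gives, in turn,
\[
z_k\ge0,\qquad w_k+z_k\le3,\qquad w_k\ge1-24t\ge\tfrac12.
\]
On the part of $\Gamma$ where $u_k<0$ we have $\partial_\nu u_k=\kappa z_k\ge0$. Where
$u_k>h$ we have $\partial_\nu(u_k-\hat u)=\kappa z_k-8w_k+1\le0$. Testing with $u_k^-$ and
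with $(u_k-\hat u-h)^+$ therefore gives $0\le u_k\le\hat u+h$. The projections are thus
inactive, and $(u_k,w_k,z_k)$ solves \eqref{eq:model} with $|R|\le24$.

\emph{Step 2: the ligand oscillates little.} Let $\bar u$ be the angular mean of $u_k$, and
put $u^\sharp=u_k-\bar u$. This function vanishes at $t=0$ and on $\partial D$. Testing
\eqref{eq:weaku} with it gives
\[
\norm{\nabla u^\sharp}{\LO}^2\le C\norm{u^\sharp}{\LG}.
\]
Periodicity and Wirtinger's inequality give $\nm{u^\sharp}\le CN^{-1}\nm{\nabla u^\sharp}$.
The interpolated trace inequality then gives
$\norm{u^\sharp}{L^2(\Gamma)}^2\le CN^{-1}\nm{\nabla u^\sharp}^2$. Hence
$\norm{u^\sharp}{\LG}\le C/N$. With $q(t):=\gamma(\bar u|_\Gamma)/\eps\ge0$, we deduce from
\eqref{eq:gamma} that
\begin{equation}\label{eq:approx}
\partial_tw_k-a\partial_\theta^2w_k+q(t)w_k=\xi,\qquad\text{where }\
\norm{\xi}{\LG}\le C\Big(\kappa+\frac1{Nh}\Big).
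\end{equation}

\emph{Step 3: a test function that separates $w_k$ from $w$.} Let
$\varphi=1-4\cos N\theta$ and $y(t)=\frac1{2\pi}\int_\Gamma w_k\varphi$. Then $y(0)=0$, and
by \eqref{eq:approx}
\[
y'+qy=\frac1{2\pi}\int_\Gamma\big(\xi\varphi+aw_k\partial_\theta^2\varphi\big).
\]
As $q\ge0$, it follows that $|y|\le C(\kappa+aN^2+(Nh)^{-1})$ on $[0,T]$. For the limit
solution,
\[
\frac1{2\pi}\int_\Gamma w\varphi=2-t-2e^{-aN^2t}\le-t+2aN^2.
\]
Choose $N=\lceil\Lambda/h\rceil$ with $\Lambda$ a large constant, and then choose $c$ in the
statement so small that $\kappa$ and $aN^2$ are small. We obtain
$\frac1{2\pi}\int_\Gamma(w_k-w)\varphi\ge T/4$ for $t\in[T/2,T]$. Since
$\norm{\varphi}{H^{1/2}(\Gamma)}\le CN^{1/2}\le C\eps^{-1/(2n)}$, the theorem follows after
decreasing $c$ if necessary.
\end{proof}

\appendix
\section{An integration by parts identity}\label{app:ibp}
\begin{proof}[Proof of Lemma~\ref{lem:reilly}]
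Suppose first that $\psi\in C^3(\overline{\Omega(t)})$, with no boundary condition, and put
$\mathbf q=\Q^2\nabla\psi$. This field vanishes near $\partial D(t)$ and equals
$\sgrad\psi$ on $\Gamma(t)$. Two integrations by parts give
\[
\intOt\Delta\psi\,\nabla\cdot\mathbf q=-\intOt\nabla\Delta\psi\cdot\mathbf q
=\intOt\nabla^2\psi:\nabla\mathbf q-\intGt\nu\cdot(\nabla^2\psi)\mathbf q.
\]
On $\Gamma(t)$ we have
$\mathbf q\cdot\sgrad(\partial_\nu\psi)=\nu\cdot(\nabla^2\psi)\mathbf q
+\nabla\psi\cdot(\mathbf q\cdot\sgrad)\nu$. The second derivatives on the boundary
therefore cancel in $\mathcal R$, and
\[
\mathcal R(\psi)=\nm{\Q\nabla^2\psi}^2
+\sum_i\intOt\partial_i\nabla\psi\cdot\partial_i(\Q^2)\nabla\psi
+\intGt\nabla\psi\cdot(\sgrad\psi\cdot\sgrad)\nu.
\]
Both sides are continuous on $H^2(\Omega(t))$, so the identity holds for all
$\psi\in H^2(\Omega(t))$. By the interpolated trace inequality,
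\begin{equation}\label{eq:R1}
\mathcal R(\psi)\ge\nm{\Q\nabla^2\psi}^2
-C\nm{\nabla\psi}\big(\nm{\nabla^2\psi}+\nm{\nabla\psi}\big).
\end{equation}

We next show that, under the outer boundary condition,
\begin{equation}\label{eq:R2}
\nm{\nabla^2\psi}^2\le C\big(\nm{\Q\nabla^2\psi}^2+\nm{\Delta\psi}^2+\nm{\nabla\psi}^2\big).
\end{equation}
At a point where $\chi=1$, take an orthonormal basis that contains $\mathbf n$. By symmetry
of the Hessian, $\Q\nabla^2\psi$ controls all of its entries except
\[
\mathbf n\cdot(\nabla^2\psi)\mathbf n=\Delta\psi-\operatorname{tr}(\Q\nabla^2\psi).
\]
So $|\nabla^2\psi|\le C(|\Q\nabla^2\psi|+|\Delta\psi|)$ at such points. For the rest of the
domain, let $\zeta$ be a cutoff function that vanishes near $\Gamma(t)$ and equals $1$ where
$\chi\ne1$. Let $\bar\psi$ be zero in the Dirichlet case and the mean of $\psi$ in the
Neumann case. Then $\zeta(\psi-\bar\psi)$ satisfies the same homogeneous condition on all
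of $\partial\Omega(t)$. The $H^2$ estimate for the Laplacian and Poincar\'e's inequality
bound its $H^2$ norm by $C(\nm{\Delta\psi}+\nm{\nabla\psi})$. This proves \eqref{eq:R2}.

It follows from \eqref{eq:R2} that
\[
\nm{\Q\nabla^2\psi}^2+\frac1{2M^2}\nm{\Delta\psi}^2\ge c\nm{\nabla^2\psi}^2-\nm{\nabla\psi}^2.
\]
We combine this with \eqref{eq:R1} and apply Young's inequality.
\end{proof}

\section{Estimates related to $g$}\label{app:g}
\begin{proof}[Proof of Lemma~\ref{lem:defect}]
Choose $q>2$ with $H^{1/2}(\Gamma_0)\subset L^q(\Gamma_0)$, and define $p\in(1,2)$ by
$1/p=1/q+1/2$. Lemma~\ref{lem:energy} gives
\[
\norm{uw}{L^p_{L^p(\Gamma)}}\le C\norm{u}{L^2_{L^q(\Gamma)}}\norm{w}{L^\infty_{L^2(\Gamma)}}
\le C\qquad\text{and}\qquad\iG(u+w)\le C.
\]
For $\lambda\ge1$, let $m_\lambda>0$ be the minimum of $g$ on $[1/\lambda,\lambda]^2$. Where
$\min(u,w)<1/\lambda$ we have $uw\le(u+w)/\lambda$. Where
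$(u,w)\in[1/\lambda,\lambda]^2$ we have $uw\le\lambda^2g(u,w)/m_\lambda$. On the remaining
set $\max(u,w)>\lambda$, so this set has measure at most $C/\lambda$. By \eqref{eq:mass}
and H\"older's inequality,
\[
\iG uw\le\omega_0(\eps):=C\inf_{\lambda\ge1}
\Big(\frac1\lambda+\frac{\lambda^2\eps}{m_\lambda}+\frac1{\lambda^{1-1/p}}\Big),
\]
and $\omega_0(\eps)\to0$ as $\eps\to0$.

Now assume \eqref{eq:gn} and let $0\le y\le w$. Where $u\le1$ we have
$uy\le(g(u,w)/c_g)^{1/n}y^{1-1/n}$. Where $u>1$ we have $uy\le g(u,w)u/c_g$. H\"older's
inequality, \eqref{eq:mass} and Lemma~\ref{lem:energy} give \eqref{eq:defect}. The last
claim is the case $y=w$.
\end{proof}

\end{document}
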